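# Condensation only at the threshold of collapse in a one-dimensional many-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, throughout the coupling plane, whether the one-dimensional Bose gas with nearest and next-to-nearest neighbour inverse-square interactions has off-diagonal long-range order. The order is present exactly on the solvable line. On one side of this line the system collapses. On the other side the density matrix decays at least as a power of the distance, and the number variance is logarithmic with an exact coefficient.

---

A Bose system has off-diagonal long-range order (ODLRO) when its one-particle reduced density matrix has an eigenvalue proportional to the number of particles [1,2]. In one dimension such order is not expected even at zero temperature, and Lenard proved its absence for impenetrable bosons [3]. The general arguments against it [4,5] assume that a static susceptibility is finite, which is hard to verify in a given model. Exceptions do exist. Continuous symmetries can be broken in frustration-free chains [6], and order has also been reported at certain one-dimensional critical points [7,8].

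An early exception in the continuum is due to Auberson, Jain and Khare [9,10]. Their Hamiltonian, a symmetrised form of the one in [11], has a two-body coupling $g$ and a three-body coupling $G$. Its ground state is explicit on the line $g=\beta(\beta-1)$, $G=\beta^2$, and for integer $\beta$ they computed a non-zero condensate fraction. The later work known to us on this model and its extensions, such as [12–14], also keeps the couplings tied so that the ground state is explicit. It has thus remained open whether the order extends to a region of the $(g,G)$ plane. In this Letter we answer the question for all $g>-1/4$ and all real $G$. Away from the solvable line no wave function is available, and we rely on scale invariance instead.

Consider $N\ge3$ bosons on a circle of length $L$. Label them in cyclic order and let $s_i=x_i-x_{i-1}>0$ be the gaps. The Hamiltonian of [9] is $H=-\frac12\sum_i\partial_i^2+W$, with

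$$
W=g\frac{\pi^2}{L^2}\sum_{i=1}^N\frac1{\sin^2(\pi s_i/L)}-G\frac{\pi^2}{L^2}\sum_{i=1}^N\cot\frac{\pi s_i}L\,\cot\frac{\pi s_{i+1}}L . \tag{1}
$$

We write $g=\beta(\beta-1)$ with $\beta>1/2$, and we put $\epsilon=\beta^2-G$. Since $L$ only sets the scale, we take $L=N$.

The operator $H$ is defined by its quadratic form $\mathcal H$ on smooth functions vanishing near collisions (the Friedrichs extension). It is enough to work in one sector $\Sigma$ of fixed cyclic order. This sector is connected, so a ground state on it is unique and positive. It is therefore invariant under rotations and cyclic relabelling, and its normalised symmetric extension $\Omega$ is the Bose ground state. We denote its energy by $E_N$ and expectations in it by $\langle\cdot\rangle$.

The one-particle reduced density matrix is

$$
\rho_N(x)=N\int dY\,\Omega(y,Y)\,\Omega(y+x,Y), \tag{2}
$$

where $Y$ stands for the other $N-1$ coordinates. It is even, independent of $y$, and satisfies $0\le\rho_N\le1$. Its largest eigenvalue is $\rho_N^{(0)}=\int_0^N\rho_N(x)\,dx$. By the Penrose–Onsager criterion, ODLRO is absent if $\rho_N^{(0)}/N\to0$. We write $n(f)=\sum_if(x_i)$, and $n(I)$ for the number of particles in an arc $I$.

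We shall prove the following three statements.

**(i)** *Let $G<\beta^2$. There are constants $a>0$, $C$ and $N_0$, depending only on $\beta$ and $G$, such that for all $N\ge N_0$*

$$
\rho_N(x)\le \frac{C}{(1+|x|)^{a}}\quad\Big(|x|\le \frac N2\Big),\qquad \rho_N^{(0)}\le CN^{1-a}. \tag{3}
$$

*Moreover $E_N=e_0N+O(1)$, where*

$$
\beta^2-G\le e_0\le\Big(1+\frac1{2\beta}\Big)^2(\beta^2-G). \tag{4}
$$

*For every arc $I$ of length $2\le\ell\le N/2$,*

$$
\Big|\operatorname{Var}n(I)-\frac{\log\ell}{\pi c}\Big|\le C\sqrt{\log\ell},\qquad c=\sqrt{6e_0}. \tag{5}
$$

**(ii)** *Let $G=\beta^2$. Then*

$$
\lim_{N\to\infty}\frac{\rho_N^{(0)}}N=\frac{\Gamma(\beta+1)^4\,\Gamma(3\beta+2)^2}{\Gamma(2\beta+1)^2\,\Gamma(2\beta+2)^3}>0. \tag{6}
$$

**(iii)** *Let $G>\beta^2$. Then $H$ is unbounded below as soon as $N>2+G/(G-\beta^2)$.*

The main result is (i). Formula (6) is that of [9] for integer $\beta$, and the same outcome was anticipated there for other values. We first dispose of (ii) and (iii), which are short.

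For $G=\beta^2$ the ground state is $\prod_i\sin^\beta(\pi s_i/N)$ [10,11]. Compare it with $\psi_0=\prod_is_i^\beta$. Under the weight $\psi_0^2$, the numbers $s_i/N$ have the Dirichlet distribution with all parameters equal to $b=2\beta+1$. For fixed $p>-b$, as $N\to\infty$,

$$
\langle s_1^p\rangle_{\psi_0}\to\mu_p\equiv\frac{\Gamma(b+p)}{b^p\,\Gamma(b)},\qquad \langle s_1^ps_2^p\rangle_{\psi_0}\to\mu_p^2 . \tag{7}
$$

In particular $\sum_is_i^2/N^2\to0$ in probability. The factor $\prod_i[\sin(\pi s_i/N)/(\pi s_i/N)]^\beta$ lies in $[0,1]$ and so tends to 1 in probability. Hence the two normalised functions approach each other in $L^2$.

Now $\rho_N^{(0)}/N=\|\Pi\Omega\|^2$, where the projection $\Pi$ averages over one coordinate. We may therefore use $\psi_0$ in place of $\Omega$. Integrating one particle over each gap left by the others gives

$$
\frac{\|\Pi\psi_0\|^2}{\|\psi_0\|^2}=\frac{\mathrm B(\beta+1,\beta+1)^2}{N\,\mathrm B(b,b)}\;\frac{\big\langle(\sum_is_i^{\beta+1})^2\big\rangle'}{\big\langle\sum_is_i^{b}\big\rangle'} . \tag{8}
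$$

Here $\mathrm B$ is the Beta function, and the prime refers to the weight $\psi_0^2$ for $N-1$ particles on the same circle. The limits (7) hold for this weight too. Thus (8) tends to $\mathrm B(\beta+1,\beta+1)^2\mu_{\beta+1}^2/[\mathrm B(b,b)\mu_b]$, which is (6).

For (iii), put $m=N-2$ and take the trial function $\theta(s_{m+1})\prod_{i=1}^mr^{-1/2}\varphi(s_i/r)$. The functions $\theta$ and $\varphi$ are real, smooth and normalised, with compact support in $(N/3,2N/3)$ and $(0,\infty)$ respectively. For small $r$ the cyclic relabellings of this function have disjoint supports, so symmetrisation does not change its energy. As $r\to0$ this energy is

$$
\frac1{r^2}\bigg[m\int\Big(\varphi'^2+\frac{g\varphi^2}{s^2}\Big)ds-(m-1)G\Big(\int\frac{\varphi^2}s\,ds\Big)^2\bigg]+O(1/r). \tag{9}
$$

For the normalised multiple of $s^\beta e^{-s}$, the two integrals are $1$ and $1/\beta$. The bracket is then $m-(m-1)G/\beta^2$, which is negative when $m>G/(G-\beta^2)$. By Hardy's inequality it remains negative for a compactly supported $\varphi$ close enough in $H^1$. Letting $r\to0$ proves (iii).

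From now on $\epsilon>0$. The letter $C$ denotes constants depending only on $\beta$ and $G$, and estimates involving $H$ are for $N\ge N_0$.

The idea of the proof of (i) is as follows. In a state of low energy, the energy in an arc is determined by the number of particles in it, up to a bounded error. Scale invariance makes the energy density proportional to the pressure, which must be uniform. Hence the number of particles is almost fixed on every length scale, and this is incompatible with moving one particle far away. We proceed in five steps.

The first step is to write the energy as a sum of positive local terms, using the factorisation of [10]. Let $Q_i^\gamma=\partial_i-\gamma/s_i+\gamma/s_{i+1}$. Integration by parts over $x_i\in(x_{i-1},x_{i+1})$ gives

$$
\int|Q_i^\gamma\psi|^2dx_i=\int\Big\{|\partial_i\psi|^2+\Big[\gamma(\gamma-1)\big(s_i^{-2}+s_{i+1}^{-2}\big)-\frac{2\gamma^2}{s_is_{i+1}}\Big]|\psi|^2\Big\}dx_i . \tag{10}
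$$

Define

$$
h_i=\frac12|Q_i^\beta\psi|^2+\frac{\epsilon|\psi|^2}{s_is_{i+1}},\qquad q(\psi)=\sum_i\int h_i . \tag{11}
$$

By (10), $q$ is the form of $-\frac12\sum_i\partial_i^2+W_0$, where $W_0=g\sum_is_i^{-2}-G\sum_i(s_is_{i+1})^{-1}$.

Subtract (10) at $\gamma=1/2$ from (10) at $\gamma=\beta$. The coefficient of $s_i^{-2}+s_{i+1}^{-2}$ in the difference is $(\beta-\frac12)^2>0$, and the term in $1/(s_is_{i+1})$ is controlled by $h_i$. Therefore

$$
\int\Big\{|\partial_i\psi|^2+\big(s_i^{-2}+s_{i+1}^{-2}\big)|\psi|^2\Big\}dx_i\le C\int h_i\,dx_i . \tag{12}
$$

Conversely, $q(\psi)\le C\|\nabla\psi\|^2$ by Hardy's inequality.

To compare $W$ with $W_0$, let $d(s)=(\pi/N)\cot(\pi s/N)-1/s$. For $0<s<N$,

$$
|d(s)|\le\frac{Cs}{N(N-s)},\qquad|d'(s)|\le\frac C{(N-s)^2}. \tag{13}
$$

Put $d_i=d(s_i)$ and $Z=\sum_is_i^{-2}$, so that $Z\ge N$ by Jensen's inequality. The gaps $s_i\le N/2$ contribute at most $CN^{-2}$ to $\sum_id_i^2$. At most one gap exceeds $N/2$, and in that case the others give $Z\ge(N-1)^3/(N-s_i)^2$. Thus $\sum_id_i^2\le CN^{-3}Z$. Since

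$$
W-W_0=g\sum_i\Big(\frac{2d_i}{s_i}+d_i^2+\frac{\pi^2}{N^2}\Big)-G\sum_i\Big(\frac{d_i}{s_{i+1}}+\frac{d_{i+1}}{s_i}+d_id_{i+1}\Big), \tag{14}
$$

the Schwarz inequality yields $|W-W_0|\le CN^{-3/2}Z$. By (12),

$$
|\mathcal H(\psi)-q(\psi)|\le CN^{-3/2}q(\psi). \tag{15}
$$

Both forms are therefore closed on $H_0^1(\Sigma)$, have discrete spectrum and possess a ground state. Let $\tilde E_N$ be the lowest eigenvalue of $q$.

The second step is to show that $\tilde E_N$ is extensive up to a bounded error. Consider a clamped chain, in which $m\ge1$ particles move between two fixed ones at distance $\ell$. Let $\lambda_m$ be the infimum of

$$
\sum_{i=1}^m\int h_i+A\int(h_1+h_m) \tag{16}
$$

over normalised wave functions when $\ell=m+1$. The constant $A$ will be fixed in a moment. For general $\ell$ the infimum is $\lambda_m(m+1)^2/\ell^2$, by scaling.

Chains can be glued. Suppose $N=\sum_j(m_j+1)$. Lay the chains end to end around the circle, and multiply smooth, compactly supported, normalised wave functions for them. At each joint let $x<x'$ be the moving particles on either side. Replace the fixed particle by a moving particle $z$, carrying the factor

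$$
(x'-x)^{-1/2}\,\chi\Big(\frac{z-x}{x'-x}\Big),
$$

where $\chi$ is a fixed smooth normalised function supported in $[1/3,2/3]$. The result is a normalised function on $\Sigma$.

Only the energies of $x$, $z$ and $x'$ are affected. The two new gaps are at least $(x'-x)/3$, and $x'-x$ exceeds both old end gaps. The first derivatives of the new factor have norm at most $C/(x'-x)$ in $L^2(dz)$. By (12), the new energies of these three particles are at most $C$ times the old energies of $x$ and $x'$. We fix $A$, depending only on $\beta$ and $G$, large enough to cover this cost. Then

$$
\tilde E_N\le\sum_j\lambda_{m_j}. \tag{17}
$$

Rings can also be cut. In the ground state of $q$ with $M\ge m+1$ particles, cyclic symmetry gives $\int h_i=\tilde E_M/M$, and each gap has mean 1. Freeze all particles except $x_1,\dots,x_m$, and apply Jensen's inequality to $(x_{m+1}-x_0)^{-2}$. This gives

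$$
(m+2A)\,\tilde E_M/M\ge\lambda_m . \tag{18}
$$

Using (17) with all chains but one of size $m$, we obtain

$$
\limsup_N\frac{\tilde E_N}N\le\frac{\lambda_m}{m+1}\le\frac{m+2A}{m+1}\liminf_M\frac{\tilde E_M}M .
$$

Hence $e_0=\lim\tilde E_N/N$ exists, and $e_0(m+1)\le\lambda_m\le e_0(m+2A)$. Taking $m=N-1$ in (17) and (18), we find

$$
|\tilde E_N-e_0N|\le C. \tag{19}
$$

By (15) the same holds for $E_N$. The inequality of the arithmetic and geometric means gives $\sum_i(s_is_{i+1})^{-1}\ge N$, so $e_0\ge\epsilon$. The trial function $\psi_0$ is annihilated by every $Q_i^\beta$, so (7) gives $e_0\le\epsilon\mu_{-1}^2$. This proves (4).

For a normalised $\psi$ we denote the two excess energies by $\Delta=q(\psi)-\tilde E_N$ and $\delta=\mathcal H(\psi)-E_N$. By (15) and (19),

$$
0\le\Delta\le2\delta+CN^{-1/2}. \tag{20}
$$

The third step relates the energy in an arc to the number of particles in it. It is a continuum version of the principle that a ground state minimises the energy of every region up to a boundary term [15].

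We begin by removing the penalty from (16). Every normalised state of a clamped chain satisfies

$$
\sum_{i=1}^m\int h_i\ge3e_0m-2e_0\ell-6Ae_0 . \tag{21}
$$

This is clear if $\int h_i>3e_0$ for all $i$. Otherwise let $i_1\le i_2$ be the first and last indices with $\int h_i\le3e_0$, and put $m'=i_2-i_1+1$. Freeze the particles outside this block. Since $\lambda_{m'}\ge e_0(m'+1)$, and $t^3\ge3t-2$ for $t\ge0$,

$$
\sum_{i=i_1}^{i_2}\int h_i+6Ae_0\ge\frac{e_0m'^3}{\ell^2}\ge3e_0m'-2e_0\ell .
$$

Each of the remaining particles contributes more than $3e_0$, and (21) follows.

Now let $\psi$ be a normalised state on the circle, and put $\mathcal E(f)=\sum_i\int f(x_i)h_i$. For an arc $I$, define $\mathcal E^-(I)$ as $\sum_i\int h_i$ with the $i$-th term restricted to configurations where $[x_{i-1},x_{i+1}]\subset I$. Define $\mathcal E^+(I)$ in the same way, requiring only that $[x_{i-1},x_{i+1}]$ meet $I$. Thus $\mathcal E^+(I)=q(\psi)-\mathcal E^-(I^c)$.

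Freeze the particles outside $I$, together with the first and last ones inside. The remaining $n(I)-2$ particles, if there are any, form a clamped chain of length at most $|I|$. Applying (21) to $I$ and to $I^c$, and using (19), we get

$$
-C\le\mathcal E'-3e_0\langle n(I)\rangle_\psi+2e_0|I|\le C+\Delta , \tag{22}
$$

where $\mathcal E'$ is any of the three numbers $\mathcal E^-(I)\le\mathcal E(1_I)\le\mathcal E^+(I)$.

We draw two consequences. A smooth function $f$ of zero mean vanishes at some point $y_*$, so it is the integral over $y$ of $f'(y)1_{[y,y_*+N)}$. Therefore

$$
\big|\mathcal E(f)-3e_0\langle n(f)\rangle_\psi\big|\le C(1+\Delta)\int|f'| . \tag{23}
$$

Next, $1/(s_is_{i+1})\ge4/(s_i+s_{i+1})^2$ and Jensen's inequality give $\mathcal E^-(I)\ge\epsilon\langle(n(I)-2)_+^3\rangle_\psi/|I|^2$. This is at least $4e_0\langle n(I)\rangle_\psi-C(1+|I|)$. Comparison with (22) shows that

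$$
\langle n(I)\rangle_\psi+\mathcal E^+(I)\le C(1+|I|+\Delta),\qquad\langle n(I)^3\rangle_\psi\le C(1+\Delta)\ \text{ if }|I|=1 . \tag{24}
$$

The fourth step uses a local change of scale, as in Flanagan's derivation of energy inequalities in two-dimensional field theory [16]. Let $f$ be smooth, with zero mean and $|f|\le1$. Assume that $f'$ is supported in one or two arcs of total length at most $\Lambda$, where $\Lambda\ge1$. Let $w$ be a periodic solution of $w''=f$. For $|t|\le1/2$, the map $\phi_t(x)=x+tw'(x)$ is a diffeomorphism of the circle. It defines a unitary operator by

$$
(U_t\psi)\big(\phi_t(x_1),\dots,\phi_t(x_N)\big)=\psi(x_1,\dots,x_N)\prod_ip_i^{-1/2},\qquad p_i=1+tf(x_i).
$$

Let $p_i^-$ and $p_i^+$ be the averages of $1+tf$ over the gaps $s_i$ and $s_{i+1}$. A change of variables gives

$$
q(U_t\psi)=\sum_i\int\frac1{p_i^2}\bigg[\frac12\big|Q_i^\beta\psi+r_i\psi\big|^2+\frac{p_i^2}{p_i^-p_i^+}\,\frac{\epsilon|\psi|^2}{s_is_{i+1}}\bigg], \tag{25}
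$$

$$
r_i=-\frac{tf'(x_i)}{2p_i}+\beta\,\frac{p_i^--p_i}{p_i^-s_i}-\beta\,\frac{p_i^+-p_i}{p_i^+s_{i+1}} .
$$

Suppose that $\vartheta=|t|\,\|f'\|_\infty\le1$. Let $\iota_i$ be 1 if $[x_{i-1},x_{i+1}]$ meets one of the supporting arcs, and 0 otherwise. Then $|p_i^--p_i|\le\vartheta s_i\iota_i$ and $|p_i^+-p_i|\le\vartheta s_{i+1}\iota_i$. The bracket in (25) thus differs from $h_i$ by at most

$$
C\vartheta\,\iota_i\Big[h_i+\big(1+s_i^{-2}+s_{i+1}^{-2}\big)|\psi|^2\Big].
$$

Since $\iota_i$ does not depend on $x_i$, we can apply (12) to the singular terms. An arc $I$ meets at most $n(I)+2$ of the intervals $[x_{i-1},x_{i+1}]$, so (24) bounds the total error by $C\vartheta(\Lambda+\Delta)$. Expanding $p_i^{-2}$, we arrive at

$$
\big|q(U_t\psi)-q(\psi)+2t\,\mathcal E(f)\big|\le Ct^2\mathcal E(f^2)+C|t|\,\|f'\|_\infty(\Lambda+\Delta). \tag{26}
$$

Fix a smooth odd function $u$ with $|u|\le1$, supported in $[-2,2]$ and equal to 1 on $[1/2,3/2]$. Take $f(x)=u((x-y)/\ell)$ with $\ell_0\le\ell\le\sqrt N$, where $\ell_0\ge2$ is a large constant, and choose $t=\pm1/\ell$. We have $q(U_t\psi)\ge\tilde E_N$, and (24) gives $\mathcal E(f^2)\le C(\ell+\Delta)$. So (26) implies $|\mathcal E(f)|\le C(1+\ell\Delta)$. Inserting this in (23), we obtain our basic inequality,

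$$
\big|\langle n(f)\rangle_\psi\big|\le C(1+\ell\Delta), \tag{27}
$$

valid for every normalised $\psi$. The division by $e_0>0$ is what fails on the solvable line.

The fifth step converts (27) into the decay of $\rho_N$. We use a profile built from many scales, in the manner of McBryan and Spencer [17]. Such a profile detects the removal of one particle, as in the theory of number rigidity [18]. Its fluctuations are controlled by a martingale argument of John–Nirenberg type [19].

Let $\ell_j=4^j\ell_0$ for $j=1,\dots,J$, with $\ell_J\le\sqrt N$. For arbitrary centres $y_j$ put $u_j(x)=u((x-y_j)/\ell_j)$ and $X_j=n(u_j)$. We claim that there is a constant $C_0$, independent of $N$, $J$ and the centres, such that

$$
\Big\langle\exp\sum_j\tau_jX_j\Big\rangle\le\exp\Big(C_0\sum_j|\tau_j|\Big)\qquad\text{whenever all }|\tau_j|\le1 . \tag{28}
$$

For smooth $\Phi$, the ground-state equation gives

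$$
\mathcal H(\Phi\Omega)-E_N\|\Phi\Omega\|^2=\frac12\Big\langle\sum_i|\partial_i\Phi|^2\Big\rangle . \tag{29}
$$

Let $v=\sum_{k\ge j}\tau_ku_k$, and let $\psi$ be the normalised multiple of $e^{n(v)/2}\Omega$. By (29), its excess energy is $\delta=\frac18\langle n(v'^2)\rangle_\psi$. The scales grow geometrically, so $v'^2\le C\sum_{k\ge j}\ell_k^{-2}1_{I_k}$, where $I_k=[y_k-2\ell_k,y_k+2\ell_k]$. By (24),

$$
\delta\le C\ell_j^{-1}+C\ell_0^{-2}\Delta ,
$$

with $C$ independent of $\ell_0$. We now fix $\ell_0$ so large that the last term is at most $\Delta/4$. Then (20) gives $\Delta\le C/\ell_j$, and (27) gives

$$
\Big|\frac{\partial}{\partial\tau_j}\log\big\langle e^{n(v)}\big\rangle\Big|=\big|\langle X_j\rangle_\psi\big|\le C_0 .
$$

Switching on the coefficients one at a time, from $j=J$ down to $j=1$, proves (28).

Since $\rho_N\le1$, it suffices to prove (3) for $\max(36,16\ell_0^2)\le x\le N/2$. Let $J$ be the largest integer with $\ell_J\le\sqrt x$. Choose independent uniform random signs $\sigma_1,\dots,\sigma_J$, and define the centres by

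$$
y_J=0,\qquad y_{j-1}=y_j+\sigma_j\ell_j .
$$

Put $F=\sum_j\sigma_ju_j$ and $I=[y_0,y_0+1]$. For $y\in I$ we have $|y-y_j-\sigma_j\ell_j|\le\ell_j/3+1\le\ell_j/2$, so $u_j(y)=\sigma_j$. Also $F$ is supported in $[-4\ell_J,4\ell_J]$, while $|y|\le2\ell_J$ and $6\ell_J\le x\le N/2$. Hence

$$
F(y)=J,\qquad F(y+x)=0\qquad(y\in I). \tag{30}
$$

Let $\mathcal B$ be the set of configurations with $|n(F)|\ge J/2$, and let $P$ denote probability in the ground state. To estimate $P(\mathcal B)$, truncate $X_j$ to the interval $[-K,K]$ and call the result $\bar X_j$. Here $K$ is fixed by $2e^{C_0-K}=1/8$.

The discarded parts are bounded by $V=\sum_j(|X_j|-K)_+$. We have $e^V\le\prod_j(1+e^{X_j-K}+e^{-X_j-K})$. Expanding the product and using (28) gives, for each choice of signs,

$$
\langle e^V\rangle\le\big(1+2e^{C_0-K}\big)^J\le e^{J/8},\qquad P(V\ge J/4)\le e^{-J/8}. \tag{31}
$$

For a fixed configuration, $\bar X_j$ depends only on the signs $\sigma_k$ with $k>j$. Thus $\sum_j\sigma_j\bar X_j$, summed from $j=J$ downwards, is a martingale with increments bounded by $K$. Azuma's inequality [20] bounds the probability that such a sum has modulus at least $t$ by $2\exp(-t^2/2JK^2)$. Take $t=J/4$ and combine with (31). Writing $\mathbb E_\sigma$ for the average over the signs, we find

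$$
\mathbb E_\sigma P(\mathcal B)\le3e^{-\kappa J},\qquad\kappa=\min\Big(\frac18,\frac1{32K^2}\Big). \tag{32}
$$

By (30), moving a particle from $y\in I$ to $y+x$ changes $n(F)$ by $J$. At least one of the configurations $(y,Y)$ and $(y+x,Y)$ therefore lies in $\mathcal B$. Integrate (2) over $y\in I$, split the integral accordingly and apply the Schwarz inequality. Every unit arc holds one particle on average, so

$$
\rho_N(x)\le\langle n(I)1_{\mathcal B}\rangle^{1/2}+\langle n(I+x)1_{\mathcal B}\rangle^{1/2}\le C\,P(\mathcal B)^{1/4}. \tag{33}
$$

The last step uses (24) with $\psi=\Omega$. The left side does not depend on the signs. Averaging over them gives $\rho_N(x)\le Ce^{-\kappa J/4}$. Since $J\ge\log x/(2\log4)-C$, we obtain the first bound in (3), with $a=\kappa/(8\log4)<1$. The second follows by integration.

It remains to prove the exact law (5). It comes from a local form of the mechanism that fixes the breathing frequency of a scale-invariant gas [21]. Let $I$ now be an arc of length $\ell$, and take

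$$
f=1_I*\eta-\ell/N,
$$

where $\eta$ is a fixed smooth probability density supported in $[-1/2,1/2]$. Then $f'$ is bounded and supported in two unit arcs.

A dot will denote the derivative at $t=0$ along $U_t$. By (25) and (12), the forms $q(U_t\cdot)$ and $\mathcal H(U_t\cdot)$ are differentiable in $t$ as bounded forms on $H_0^1(\Sigma)$. Dividing (26) by $t$ and using (23), we get

$$
\big|\dot q(\psi)+6e_0\langle n(f)\rangle_\psi\big|\le C(1+\Delta).
$$

Since $f$ has zero mean, $|\dot s_i|\le\min(s_i,N-s_i)$. By (13), $\dot d_i$ then obeys the same bound as $d_i$, and the derivative of $1/s_i$ is at most $1/s_i$ in modulus. Differentiating (14) therefore gives $|\dot{\mathcal H}(\psi)-\dot q(\psi)|\le CN^{-3/2}q(\psi)\le C(1+\Delta)$. With (20), the Hermitian form $R=\dot{\mathcal H}+c^2n(f)$ satisfies

$$
-C(1+H-E_N)\le R\le C(1+H-E_N). \tag{34}
$$

Let $\Omega_\alpha$ be an orthonormal basis of eigenfunctions on $\Sigma$, with excitation energies $\omega_\alpha$ and momenta $k_\alpha$. Only those with $k_\alpha\ne0$ contribute to $n(f)\Omega$, and we restrict all sums to them. We compute $\dot{\mathcal H}(\Omega_\alpha,\Omega)$ by Weidmann's method for the virial theorem [22], which avoids questions about operator domains.

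Put $\Omega^t=U_t^{-1}\Omega$. The two eigenvalue equations give

$$
\mathcal H(U_t\Omega_\alpha,U_t\Omega^t)-\mathcal H(\Omega_\alpha,\Omega^t)=-\omega_\alpha(\Omega_\alpha,\Omega^t).
$$

As $t\to0$, we have $\Omega^t\to\Omega$ in $H_0^1$. In $L^2$,

$$
\frac{\Omega^t-\Omega}t\to\sum_i\Big[w'(x_i)\partial_i+\tfrac12w''(x_i)\Big]\Omega=-(H-E_N)\,n(w)\Omega .
$$

Hence $\dot{\mathcal H}(\Omega_\alpha,\Omega)=\omega_\alpha^2(\Omega_\alpha,n(w)\Omega)$. Because $w''=f$, this equals $-(\omega_\alpha/k_\alpha)^2(\Omega_\alpha,n(f)\Omega)$. Put

$$
\nu_\alpha=|(\Omega_\alpha,n(f)\Omega)|^2,\qquad\zeta_\alpha=\frac{\omega_\alpha}{c|k_\alpha|}.
$$

Then $|R(\Omega_\alpha,\Omega)|^2=c^4(1-\zeta_\alpha^2)^2\nu_\alpha$. By (34), the operator $(1+H-E_N)^{-1/2}R\,(1+H-E_N)^{-1/2}$ has norm at most $C$. Applying it to $\Omega$ gives

$$
\sum_\alpha\nu_\alpha\frac{(1-\zeta_\alpha^2)^2}{1+\omega_\alpha}\le C. \tag{35}
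$$

Let $S=\sum_\alpha\nu_\alpha=\operatorname{Var}n(f)$. By (29), $\sum_\alpha\nu_\alpha\omega_\alpha=\frac12\int f'^2\le C$. The Schwarz inequality and (35) now yield

$$
\sum_\alpha\nu_\alpha|1-\zeta_\alpha|\le C\sqrt{1+S}. \tag{36}
$$

On the other hand, (29) with $\Phi=\sum_ie^{ikx_i}$ is the $f$-sum rule. With $\hat f(k)=\int f(x)e^{-ikx}dx$, it gives

$$
\sum_\alpha\nu_\alpha\zeta_\alpha=\frac1{2cN}\sum_{k\ne0}|k|\,|\hat f(k)|^2=\frac1{\pi c}\sum_{j=1}^\infty\frac{1-\cos(2\pi j\ell/N)}j\,\Big|\hat\eta\Big(\frac{2\pi j}N\Big)\Big|^2=\frac{\log\ell}{\pi c}+O(1). \tag{37}
$$

To see the last equality, replace $|\hat\eta|^2$ by the cutoff $j\le N$, at a bounded cost. The terms with $j\le N/\ell$ have a bounded sum. In the range $N/\ell<j\le N$, the sum of $1/j$ is $\log\ell+O(1)$, and the cosine part is bounded by Abel summation.

Equations (36) and (37) give $S=\log\ell/(\pi c)+O(\sqrt{\log\ell})$. Finally, $n(I)-\ell-n(f)$ is bounded in modulus by the number of particles in two unit arcs, which has a bounded second moment by (24). The standard deviations of $n(I)$ and $n(f)$ thus differ by $O(1)$. This proves (5) and completes the proof of (i).

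As a check, $g=G=0$ describes impenetrable bosons, for which $\beta=1$ and $e_0=\pi^2/6$. This value lies in the interval $[1,9/4]$ given by (4), and (5) reproduces the free-fermion variance $\pi^{-2}\log\ell$.

In summary, the Hamiltonian (1) with $g>-1/4$ has ODLRO if and only if $G=\beta^2$. The condensate found in [9] therefore lives on a critical line, which is also the threshold of collapse. Any decrease of $G$, however small, removes it in the thermodynamic limit. The number variance, which is linear in $\ell$ on the line [23], then becomes logarithmic. By (36), the long-wavelength density fluctuations are carried by sound waves of velocity $c=\sqrt{6e_0}$, and by (4) this velocity vanishes like $(\beta^2-G)^{1/2}$ at the transition.

These are the properties expected of a Luttinger liquid [24], and they hold here without integrability or a small parameter. That theory also predicts the value $c/2\pi$ for the decay exponent of $\rho_N$. Our exponent $a$ is not claimed to be sharp, and we have not proved a matching lower bound.

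**References**

1. C. N. Yang, Rev. Mod. Phys. **34** (1962) 694.
2. O. Penrose and L. Onsager, Phys. Rev. **104** (1956) 576.
3. A. Lenard, J. Math. Phys. **5** (1964) 930.
4. L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85** (1991) 377.
5. T. Momoi, J. Stat. Phys. **85** (1996) 193.
6. H. Watanabe, H. Katsura and J. Y. Lee, Phys. Rev. Lett. **133** (2024) 176001.
7. A. Nahum, arXiv:2506.21540.
8. N. Chepiga and F. H. L. Essler, arXiv:2609.31319.
9. G. Auberson, S. R. Jain and A. Khare, Phys. Lett. A **267** (2000) 293; cond-mat/9912445.
10. G. Auberson, S. R. Jain and A. Khare, J. Phys. A **34** (2001) 695.
11. S. R. Jain and A. Khare, Phys. Lett. A **262** (1999) 35.
12. S. M. Pittman, M. Beau, M. Olshanii and A. del Campo, Phys. Rev. B **95** (2017) 205135.
13. T. R. Tummuru, S. R. Jain and A. Khare, arXiv:1609.07928.
14. N. Sasmal and A. del Campo, arXiv:2602.22315.
15. O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. **64** (1978) 41.
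16. É. É. Flanagan, Phys. Rev. D **56** (1997) 4922.
17. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53** (1977) 299.
18. S. Ghosh and Y. Peres, Duke Math. J. **166** (2017) 1789.
19. F. John and L. Nirenberg, Commun. Pure Appl. Math. **14** (1961) 415.
20. K. Azuma, Tôhoku Math. J. **19** (1967) 357.
21. L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55** (1997) R853.
22. J. Weidmann, Bull. Amer. Math. Soc. **73** (1967) 452.
23. E. Bogomolny, U. Gerland and C. Schmit, Eur. Phys. J. B **19** (2001) 121.
24. F. D. M. Haldane, Phys. Rev. Lett. **47** (1981) 1840.
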